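# Quantum Max-flow is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum max-flow of a tensor network is the largest rank it can have over all choices of tensors. It is bounded by the quantum min-cut. Cui, Freedman, Sattath, Stong and Minton showed that the bound is attained when all capacities are powers of one integer, but not in general. We prove that theirs is the only tractable choice of capacities. For every other finite set of capacities, such as $\{2,3\}$, deciding whether max-flow equals min-cut is PSPACE-complete, even on networks of degree at most three. Hence no efficiently verifiable criterion for equality exists unless NP = PSPACE. When vertices of the same degree must carry the same tensor, the problem is PSPACE-hard with capacity 2 alone.

We also prove that generic quantum satisfiability of a 3-uniform hypergraph is NP-hard, and that the generic dimension of the satisfying subspace is #P-hard to compute. This answers questions of Bravyi, Moore and Russell and of Laumann et al.

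## 1. Introduction

A classical network comes with its own proofs. To show that it can carry a given amount one exhibits a flow, and to show that it cannot one exhibits a cut. The max-flow min-cut theorem [FF] says that one of the two is always available. We ask whether anything of this kind exists for tensor networks.

A *network* $G$ is a finite graph with an integer capacity $c_e\ge2$ on each edge. Some edges have an open end, and these are divided into inputs and outputs. Put $\mathbb C^{c_e}$ on each edge and a tensor at each vertex. Contraction gives a linear map $\beta(G)$ from the input space to the output space. The *quantum max-flow* $\mathrm{QMF}(G)$ is its largest possible rank. The *quantum min-cut* $\mathrm{QMC}(G)$ is the least product of capacities over the cuts separating the inputs from the outputs. One always has $\mathrm{QMF}(G)\le \mathrm{QMC}(G)$.

Calegari, Freedman and Walker [CFW] conjectured equality for networks with repeated tensors. Cui, Freedman, Sattath, Stong and Minton [CFSSM] distinguished independent tensors (Version I) from repeated tensors (Version II) and found counterexamples to both. They proved equality in Version I when all capacities are powers of one integer. They left open when equality holds in general, whether QMF can be computed efficiently, and whether it is related by a reduction to generic quantum satisfiability.

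Later work has treated large capacities or special graphs. As the capacities on a fixed graph are scaled up, the ratio QMF/QMC tends to 1, by Hastings [Has] for Version II and Yu [Yu] for Version I. Gesmundo, Landsberg and Walter [GLW] found infinite families of counterexamples on cycles. Gesmundo, Lysikov and Steffan [GLS] computed QMF for most capacities on the bridge graph, which has two vertices. Our main result determines the complexity of the general problem.

For a finite set $D$ of integers greater than 1, a *$D$-network* is a network with capacities in $D$ and all vertices of degree at most three.

**Theorem 1.1 (Main result).** If the elements of $D$ are powers of one integer, then $\mathrm{QMF}=\mathrm{QMC}$ for all $D$-networks. For every other $D$, deciding whether a $D$-network satisfies $\mathrm{QMF}=\mathrm{QMC}$ is PSPACE-complete under polynomial-time many-one reductions.

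The first sentence is [CFSSM, Theorem 3.8], and we prove the second. It also rules out repairing the classical theorem by a better notion of flow or of cut. If equality always had a polynomial-size certificate checkable in polynomial time, then NP = PSPACE. The same holds for strict inequality.

**Theorem 1.2.** In Version II, deciding whether $\mathrm{QMF}=\mathrm{QMC}$ is PSPACE-hard even if every capacity is 2. Here loops and vertices of any degree are allowed.

Next, put a qubit at each vertex of a hypergraph and a generic rank-one projector on each edge. The dimension of the common kernel depends only on the hypergraph [LMSS] and is called its *generic rank*. Laumann et al. [LLMSS] asked whether its positivity is an easily checked graph property. Bravyi, Moore and Russell [BMR] expected the generic rank to be #P-hard, and noted that even NP-hardness was unknown.

**Theorem 1.3.**

(a) Deciding whether a simple 3-uniform hypergraph has positive generic rank is NP-hard.

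(b) Computing the generic rank of a hypergraph with edges of size at most three is #P-hard.

Several problems about networks with *given* tensors are known to be hard, including contraction [SWVC, HHEG] and testing for zero [GLSW]. There the entries of the tensors are part of the input. Here the input is only a graph with capacities, so the computation has to be forced by dimensions alone.

Our mechanism is that a generic tensor of suitable format splits into two blocks. Such a tensor behaves like an edge whose capacity is chosen by a biased coin, and the rank of the network is proportional to the *average* over the two outcomes. A bottleneck replaces a rank by its *minimum* with a constant. We nest averages and minima to polynomial depth.

The splitting is the simplest case of the generic decomposition of Kronecker modules [Kac]. It underlies the bridge formulas of [GLS], and a similar splitting appears in the sunflower calculation of [BMR]. The reduction also draws on the hardness of sums of minima of product measures [BGM+], on games against nature [Pap], and on the use of slices to make a function monotone [Ber].

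**Structure.** Section 2 collects two facts about polynomial space. Sections 3 and 4 treat the two versions of quantum max-flow. Section 5 concerns quantum satisfiability. Two technical lemmas are proved in the appendix.

## 2. Classical background: polynomial space

A matrix whose entries are polynomials in some parameters attains its largest rank on a nonempty Zariski open set. In particular, finitely many such matrices attain their largest ranks simultaneously.

**Lemma 2.1.** The quantum max-flow of a $D$-network can be computed in polynomial space.

*Proof.* The entries of $\beta(G)$ are integer polynomials in polynomially many variables. Every minor has degree at most some $N=2^{\mathrm{poly}}$. So the largest rank is attained at a point with coordinates in $\{0,\dots,N\}$, and we can run through all such points.

At each point, any entry can be computed in polynomial space by summing over the indices of the internal edges. The rank of an integer matrix is computable in uniform $\mathrm{NC}^2$ [IMR, Mul], hence in space polylogarithmic in its size [Bor]. Run this algorithm, recomputing entries when they are needed. ∎

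Since cuts can also be enumerated, the problem in Theorem 1.1 lies in PSPACE. For hardness we use the following form of Savitch's recursion [Sav]. Given a 3-CNF formula $\varphi(x_1,\dots,x_n)$ and bits $s_1,\dots,s_n$, let $A_n(x)=\varphi(x)\in\{0,1\}$ and
$$A_{m-1}(x)=\max\{0,\ A_m(x,0)+A_m(x,1)-s_m\},\qquad x\in\{0,1\}^{m-1}.\tag{2.1}$$

**Lemma 2.2.** It is PSPACE-hard to distinguish $A_0=0$ from $A_0=1$.

*Proof.* Let $f:\{0,1\}^k\to\{0,1\}^k$ be the step function of a deterministic polynomial-space machine. Let $u_0$ be its initial configuration, and $v_0$ its unique accepting configuration, with $f(v_0)=v_0$. Let $R_t(u,v)$ be the indicator of $f^{2^t}(u)=v$. The midpoint of a computation is unique, so
$$R_t(u,v)=\sum_w\max\{0,\ R_{t-1}(u,w)+R_{t-1}(w,v)-1\}.$$
Take variables $w_1,b_1,\dots,w_k,b_k$, where $w_i\in\{0,1\}^k$ and $b_i$ is a bit. Set $(u_i,v_i)=(u_{i-1},w_i)$ if $b_i=0$, and $(u_i,v_i)=(w_i,v_{i-1})$ otherwise.

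A small circuit tests whether $f(u_k)=v_k$. Append a variable for each gate, and let $\varphi$ say that all gates are correct and the circuit accepts. The gate values are determined by the earlier variables. Put $s_m=1$ at the variables $b_i$ and $s_m=0$ elsewhere. Then $A_0=R_k(u_0,v_0)$. ∎

## 3. Hardness of quantum max-flow: Version I

Suppose that the elements of $D$ are not powers of one integer. Then their vectors of prime exponents are not all proportional, so we can fix $d,d'\in D$ with $\log d/\log d'$ irrational. All networks built in this section are $\{d,d'\}$-networks, and constants may depend on $d$ and $d'$.

A *bundle* is a list of edges. Its dimension is the product of their capacities, and its basis is numbered $0,1,2,\dots$ lexicographically. Let $I_N$ be a bundle of dimension $N$ running from input to output, with a vertex of degree two on each edge. Both QMF and QMC are multiplicative under disjoint union $\sqcup$.

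### 3.1. Boxes

We need a substitute for vertices of high degree. Let $x_1,\dots,x_k$ be the indices on $k\ge2$ edges. A *circuit of size $s$* is a sequence of bits $x_{k+1},\dots,x_{k+s}$, each a function of at most two earlier variables. A tensor is *$s$-simple* if its entries are $\prod_{j=1}^s t_j^{x_{k+j}}$ for some such circuit and some $t_j\in\mathbb C$, where $0^0=1$.

**Lemma 3.1.** Given $k$ edges and $s\ge2$, one can construct in time $\mathrm{poly}(k,s)$ a network with these open edges that realizes every $s$-simple tensor.

The proof is in the appendix. We use three kinds of tensors.

1. *Vandermonde tensors.* Divide the edges into two bundles, with indices $x$ and $y$, and take $t^{(x+1)(y+1)}$ for any $t\in\mathbb C$.
2. *Relabelings.* Divide the edges into incoming and outgoing bundles $e$, and choose integers $1\le g_e\le\dim e$. List the incoming tuples with all $x_e<g_e$ lexicographically, and likewise the outgoing ones. Send the $i$th incoming tuple to the $i$th outgoing tuple if there is one. Send all other basis vectors to zero.
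3. *Arbitrary tensors* on at most $k_0$ edges, where the constant $k_0$ is large enough for Definition 3.4 below.

All of these are $s(k)$-simple for one fixed polynomial $s$. For the first kind, compute the binary digits of the exponent and use the weights $t^{2^j}$. For the second, compute whether the entry should vanish and give that bit weight 0. For the third, use $T(x)=\prod_yT(y)^{[x=y]}$.

A *box* is the network of Lemma 3.1 with $s=s(k)$. For upper bounds on rank, a box may be regarded as a single vertex.

Write $H;K$ for the network obtained by attaching the outputs of $H$ and the inputs of $K$ to one box. The following fact is in the style of Gabizon and Raz [GR], and is also proved in the appendix.

**Lemma 3.2.** For any matrices $M,N$ there is a Vandermonde tensor $V$ of the appropriate size with $\operatorname{rank}(NVM)=\min\{\operatorname{rank}N,\operatorname{rank}M\}$.

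We have
$$\begin{aligned}\mathrm{QMF}(H;K)&=\min\{\mathrm{QMF}(H),\mathrm{QMF}(K)\},\\ \mathrm{QMC}(H;K)&=\min\{\mathrm{QMC}(H),\mathrm{QMC}(K)\}.\end{aligned}\tag{3.1}$$
The first identity follows from the lemma. For the second, a cut divides the edges attached to the box into two groups, according to the side on which their outer ends lie. The box realizes a matrix of full rank between these groups. So cutting through it costs at least the smaller of their two dimensions, and the whole box can be moved to one side at no extra cost.

### 3.2. Coins

The numbers $d^id'^j$ with $i,j\in\mathbb Z$ are dense in the positive reals. We can therefore fix bundle dimensions $a,b$ with
$$d-1/d<a/b<d.$$
Put $\alpha=bd-a$, so that $0<d\alpha<b$, and set
$$\bar p=d\alpha/b,\qquad p=1-\bar p,\qquad r_0=d^2-1,\qquad r_1=d^2.$$
The symbol $\mathbb E$ denotes an average over independent bits, each equal to 1 with probability $p$. Note that $b\,\mathbb E_j r_j=da$.

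A *port* is a distinguished pair of input edges of capacity $d$. Write $P=\mathbb C^{d^2}$ for its space, and $P_j$ for the span of the first $r_j$ basis vectors.

**Definition 3.3.** Let $H$ have $m$ ports, let $U$ be the space of its other inputs, and let $J\in\{0,1\}^m$. Define $q_-(H,J)$ to be the largest rank of $\beta(H)$ on $\bigotimes_iP_{J_i}\otimes U$. Define
$$q_+(H,J)=\sup\ \frac{\dim\,(1\otimes\beta(H))\big(\bigotimes_iY_i\otimes U\big)}{\prod_i\dim R_i}.$$
The supremum is over all tensor assignments, all nonzero finite-dimensional spaces $R_i$, and all subspaces $Y_i\subseteq R_i\otimes P$ with $\dim Y_i\le r_{J_i}\dim R_i$.

Thus $q_+$ allows each port to be entangled with a reference system. We have $q_-\le q_+$, and both equal QMF when there are no ports. If $K$ has no ports, then
$$\begin{aligned}q_-(H;K,\,J)&=\min\{q_-(H,J),\mathrm{QMF}(K)\},\\ q_+(H;K,\,J)&\le\min\{q_+(H,J),\mathrm{QMF}(K)\}.\end{aligned}\tag{3.2}$$
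The first line is Lemma 3.2. For the second, composition cannot increase dimension, and the final image lies in $\bigotimes_iR_i\otimes\operatorname{im}\beta(K)$.

**Definition 3.4.** A *coin* consists of two boxes $u,v$ joined by an edge $W=\mathbb C^d$. The box $u$ has an input bundle $\mathbb C^a$ and an output bundle $B=\mathbb C^b$. The box $v$ has an input edge $W'=\mathbb C^d$ and is attached to a port.

**Lemma 3.5.** Let $H'$ be obtained by attaching a coin to the last port of $H$. Then
$$q_-(H',J)\ge b\,\mathbb E_j\,q_-(H,(J,j)),\qquad q_+(H',J)\le b\,\mathbb E_j\,q_+(H,(J,j)).$$

*Proof.* A generic tensor at $u$ embeds $\mathbb C^a$ as a generic subspace $X\subset B\otimes W$ of codimension $\alpha$. Write its equations as
$$\sum_{k=1}^d\zeta_{ik}\otimes e_k^*,\qquad 1\le i\le\alpha,\quad \zeta_{ik}\in B^*.$$
Since $d\alpha<b$, the $\zeta_{ik}$ are generically independent. Complete them to a basis of $B^*$. This gives $B=B_0\oplus B_1$ and $X=X_0\oplus X_1$, where
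$$B_0=\mathbb C^\alpha\otimes\mathbb C^d,\qquad X_0=\mathbb C^\alpha\otimes\ker\omega,\qquad X_1=B_1\otimes W,$$
and $\omega=\sum_ke_k^*\otimes e_k^*$ is a functional on $\mathbb C^d\otimes W$. We have
$$\dim B_0=\bar pb,\qquad\dim B_1=pb,\qquad\dim(X_j\otimes W')=r_j\dim B_j.$$

Let $T:W\otimes W'\to P$ be the tensor at $v$. The image of the coin is $Y^0\oplus Y^1$, where
$$Y^j=(1\otimes T)(X_j\otimes W')\subseteq B_j\otimes P.$$
Since $B$ is an output, the image of the whole network is the direct sum of the contributions of $Y^0$ and $Y^1$.

For the upper bound, fix the reference data at the other ports. The dimension of the image is maximized with a generic tensor at $u$. Now apply the definition of $q_+$ to each summand, with reference space $B_j$.

For the lower bound, fix a generic tensor at $u$. Taking $T$ invertible gives $Y^1=B_1\otimes P_1$. Alternatively, take $T$ with image $P_0$ and kernel spanned by $\Omega=\sum_ke_k\otimes e_k$. The kernel of $1\otimes T$ on $B_0\otimes W\otimes W'$ is $B_0\otimes\Omega$. It meets $X_0\otimes W'$ trivially, because $(\omega\otimes1)(y\otimes\Omega)=y$. Counting dimensions gives $Y^0=B_0\otimes P_0$.

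So for each $j$, some choice of the remaining tensors gives the $j$th summand dimension at least $\dim B_j\cdot q_-(H,(J,j))$. Each of these dimensions is the rank of a polynomial matrix in those tensors. A generic choice therefore achieves both bounds. ∎

**Example 3.6.** The same splitting explains the bridge of rank 14 and min-cut 15 in [CFSSM, Section 6]. There $d=2$ and $(a,b)=(5,3)$, and the two blocks contribute $\min\{9,10\}+\min\{6,5\}=14$.

### 3.3. Pipes

Coins let us manufacture any large capacity to exponential precision.

**Lemma 3.7.** There is a constant $C$ with the following property. Given $\xi=2^{-\nu}$ with $\nu\ge1$, and a rational $c\ge2^{C\nu^2}$, one can construct a network $K$ with
$$c\le\mathrm{QMF}(K)\le(1+\xi)c,$$
in time polynomial in $\nu$ and the length of $c$.

*Proof.* In $I_{bd\cdot d^{2m}};I_{ad^{2m}}$, regard the factor $d^{2m}$ of the input as $m$ ports. By (3.2),
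$$q_-=q_+=\min\Big\{bd\prod_ir_{J_i},\ ad^{2m}\Big\}.$$
By the choice of $a/b$, the second term is the smaller one exactly when every $J_i$ is 1. Attach a coin to each port and call the result $K_m$. Lemma 3.5 gives
$$\mathrm{QMF}(K_m)=bd(da)^m-\alpha(pbd^2)^m=N_m(1-\kappa\sigma^m),$$
where $N_m=bd(da)^m$, $\kappa=\alpha/(bd)<1/4$, and $\sigma=pr_1/\mathbb E_jr_j\in(0,1)$.

Put $\eta_m=-\log(1-\kappa\sigma^m)$, so that $\kappa\sigma^m\le\eta_m\le2\kappa\sigma^m$. Fix an integer $w\ge\max\{2/\sigma,\ (\log d)/\eta_1\}$. Choose $k=O(\nu)$ with $\eta_k\le\log(1+\xi)$. Then $N=\prod_{m\le k}N_m^w$ is at most $2^{C\nu^2}$ for a suitable $C$.

Choose $i\ge0$ with $c\le d^iN<dc$. From $\log(d^iN/c)$, greedily subtract multiples $w_m\eta_m$ for $m=1,\dots,k$. Every $w_m$ is at most $w$, and the remainder lies in $[0,\eta_k)$. Only comparisons of rational numbers are needed. Let $K$ be the disjoint union of $I_{d^i}$ and, for each $m$, of $w_m$ copies of $K_m$ and $w-w_m$ copies of $I_{N_m}$. ∎

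**Corollary 3.8.** There is a network $K_*$ with $\mathrm{QMC}(K_*)\ge2\,\mathrm{QMF}(K_*)$.

*Proof.* Below $2^{C\nu^2+2}$, the function QMF takes $\Omega(2^\nu)$ values by the lemma. In that range QMC takes $O(\nu^4)$ values, all of the form $d^id'^j$. So they differ on some network. Take enough disjoint copies of it. ∎

We will apply Lemma 3.7 to real numbers $c$ computable to any precision in polynomial time. To do so, round $c$ up slightly, use $\xi/4$, and enlarge $C$.

For a fixed $\xi$, the *pipe* $\Pi(c)$ is $I_N;K;I_N$, where $K$ is given by the lemma and $N$ is the least power of $d$ that is at least $c$. By (3.1) and two applications of Lemma 3.2, it has these properties:

- $c\le\mathrm{QMF}(\Pi(c))\le(1+\xi)c$.
- For every positive integer $g\le c$, some assignment makes the upper left $g\times g$ block of $\beta(\Pi(c))$ invertible.

### 3.4. Encoding a formula

Fix an instance of Lemma 2.2 with $M\ge1$ clauses, none empty or tautological. Give both literals $\ell$ of $x_i$ the weight $\lambda_\ell=\lambda_i=4^{-i}d^{-2}$. Put
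$$\tau=\sum_i\lambda_i<\tfrac1{12},\qquad\epsilon=\frac{\lambda_n}{14M}.$$
For each clause, and each assignment of its variables that satisfies it, form the set of literals made false by that assignment. Call these sets $S_1,\dots,S_Q$. Then $M\le Q\le7M$, so $\epsilon Q\le\lambda_n/2$.

Identify a set $J$ of literals with its indicator vector, and write $\lambda(J)$ for its total weight. Define
$$\Delta(J)=\lambda(J)-\tau,\qquad u(J)=\#\{1\le k\le Q: S_k\cap J=\varnothing\},$$
$$\rho(J)=\min\big\{\Delta(J),\ \tfrac12\Delta(J)+\epsilon(M-1-u(J))\big\}.$$
If $J$ is the set of true literals of an assignment $x$, then $\Delta(J)=0$ and $u(J)$ counts the clauses that $x$ satisfies. Hence
$$\min\{0,\rho(J)\}=\begin{cases}0&\text{if }\Delta(J)\ge\lambda_n,\\ \Delta(J)&\text{if }\Delta(J)\le-\lambda_n,\\ -\epsilon\,\varphi(x)&\text{if }J\text{ is the set of true literals of }x.\end{cases}\tag{3.3}$$

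We realize $\rho$ by a directed acyclic graph. Let $S_0$ be the set of all literals. Put $\gamma_k=\epsilon$ for $k\ge1$, and
$$\gamma_0=\tau/2+\epsilon(M-1-Q)\in[0,\tau/2].$$
Let $n_\ell$ be the number of $k\ge0$ with $\ell\in S_k$. Let $\Lambda=2d^2\max\{2^{C\nu^2},2^\nu\}$, where $\xi=2^{-\nu}$ will be chosen later.

There is a vertex for each $0\le k\le Q$, and there are two vertices $\ell',\ell$ for each literal. The edges are:

- an input into $k$, of capacity $\Lambda^{|S_k|}e^{-\gamma_k}$;
- an edge $k\to\ell$ of capacity $\Lambda$, for each $\ell\in S_k$;
- a port into $\ell'$, and a further input into $\ell'$ of capacity $\Lambda/r_0$;
- an edge $\ell'\to\ell$ of capacity $\Lambda e^{\lambda_\ell}$;
- an output from $\ell$, of capacity $\Lambda^{1+n_\ell}e^{\lambda_\ell/2}$.

Replace each vertex by a box and each edge other than a port by a pipe. Call the resulting network $H_\varphi$. Let $L$ be the number of pipes, which does not depend on $\xi$. Put
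$$h=2n+\sum_{k\ge0}|S_k|,\qquad Z=\Lambda^he^{\tau/2-\epsilon(M-1)}\ge\Lambda^h.$$

**Lemma 3.9.** For every $J$,
$$(1-L\xi)Ze^{\rho(J)}\le q_-(H_\varphi,J)\le q_+(H_\varphi,J)\le(1+\xi)^LZe^{\rho(J)}.$$

*Proof.* Give the port of $\ell$ capacity $r_{J_\ell}$. We first compute the least product $F$ of capacities over directed cuts. Fix the set $X$ of vertices $\ell$ on the input side.

If $\ell\in X$, its output is cut, and $\ell'$ can be put on the input side for free. If $\ell\notin X$, the better position for $\ell'$ costs
$$\min\{\Lambda r_{J_\ell}/r_0,\ \Lambda e^{\lambda_\ell}\}=\Lambda e^{\lambda_\ell J_\ell},$$
because $e^{\lambda_\ell}\le e^{1/d^2}\le r_1/r_0$. The vertex $k$ costs $\Lambda^{|S_k\setminus X|}$ on the input side. It is better placed on the output side only if $S_k\cap X=\varnothing$, and this saves a factor $e^{\gamma_k}$.

The resulting cut has no backward edges. Its value is $\Lambda^h$ times the exponential of
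$$\tfrac12\lambda(X)+\lambda(J\setminus X)-\epsilon u(X)-\gamma_0[X=\varnothing].$$
The first two terms add up to $\frac12\lambda(J)+\frac12\lambda(X\triangle J)$. Since $\epsilon Q\le\lambda_n/2$, the minimum is attained at $X=J$ or $X=\varnothing$. Evaluating these gives $F=Ze^{\rho(J)}$.

For the upper bound, factor the map in Definition 3.3 through this cut. The intermediate space is a tensor product. Its factors are $Y_\ell$ for the ports in the cut, $R_\ell$ for the other ports, and the images of the pipes in the cut. Its dimension is at most $(1+\xi)^LF\prod_\ell\dim R_\ell$.

For the lower bound, apply the classical max-flow min-cut theorem to the logarithms of the capacities, as in [CFSSM, Yu]. Treat the two inputs of each $\ell'$ as one edge for now. This gives real numbers $1\le f_e\le c_e$ whose products are conserved at each vertex, with total value $F\ge\Lambda^he^{-\tau}$.

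Consider three cuts, none with backward edges: the outputs; all edges entering the vertices $\ell$; and the inputs of the vertices $k$ together with the edges $\ell'\to\ell$. Each has value at most $\Lambda^he^{2\tau}$. So $f_e\ge c_ee^{-3\tau}\ge\Lambda/2$ on all their edges.

At $\ell'$, assign flow $r_{J_\ell}$ to the port and $f_{\ell'\ell}/r_{J_\ell}$ to the other input. This respects the capacities. Every pipe now carries at least $\Lambda/(2d^2)\ge1/\xi$, so $g_e=\lfloor f_e\rfloor$ satisfies $g_e\ge(1-\xi)f_e$.

Make the upper left $g_e\times g_e$ block of each pipe invertible. At each vertex use the relabeling with ranges $g_e$, and restrict the open edges to these ranges. Taking the vertices in topological order writes the map as a composition of isomorphisms and of one map for each vertex.

If a vertex has $o$ outgoing edges, its map has kernel of dimension at most
$$\Big(\prod_{\rm out}f_e-\prod_{\rm out}g_e\Big)\prod_{\rm other}f_e\le o\,\xi F.$$
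Here "other" ranges over the remaining edges of the current cut. If there are $i$ input pipes, the initial space has dimension at least $(1-i\xi)F$. Subtracting all the kernels leaves rank at least $(1-L\xi)F$. ∎

### 3.5. Nesting averages and minima

Write $J=(J^1,\dots,J^n)$, where $J^i\in\{0,1\}^2$ records the two literals of $x_i$. We identify the pairs $10$ and $01$ with truth values. Given thresholds $\theta_0,\dots,\theta_{n-1}$, define
$$V_n(J)=\min\{1,e^{\rho(J)}\},\qquad V_{m-1}(J^1,\dots,J^{m-1})=\min\{\theta_{m-1},\ \mathbb E_{J^m}V_m\}.$$
The weights were chosen so that the unwanted pairs $00$ and $11$ contribute known amounts, which we absorb into the thresholds. Put
$$l_m=e^{-\lambda_m}\prod_{i>m}e^{-\lambda_i}(\bar p+pe^{\lambda_i})^2.$$
Starting from $\theta_n=1$ and $\delta_n=1-e^{-\epsilon}$, set
$$\delta_{m-1}=p\bar p\,\delta_m,\qquad\theta_{m-1}=(1-\bar p^2)\theta_m+\bar p^2l_m-s_m\delta_{m-1}.$$
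All these numbers can be computed to any precision in polynomial time.

**Lemma 3.10.** We have $3/4\le\theta_0-\delta_0$ and $\theta_0\le\dots\le\theta_n=1$. For every string $x$ of $m$ truth values,
$$V_m(x)=\theta_m-\delta_mA_m(x).$$

*Proof.* Let $t_m=\sum_{i>m}\lambda_i$, so $t_m\le\lambda_m/3$ for $m\ge1$. Suppose that $J$ begins with $m-1$ truth values followed by $00$. Then
$$-t_{m-1}\le\Delta(J)\le-2\lambda_m/3,\tag{3.4}$$
and $l_m$ is the average of $e^{\Delta(J)}$ over the later pairs. Thus $e^{-t_{m-1}}\le l_m\le e^{-2\lambda_m/3}$.

Since $2p\bar p\le1-\bar p^2$,
$$\theta_{m-1}-\delta_{m-1}\ge(1-\bar p^2)(\theta_m-\delta_m)+\bar p^2l_m.$$
Downward induction gives $\theta_m-\delta_m\ge e^{-t_m-\epsilon}$, which exceeds $3/4$. As $\epsilon\le\lambda_n/3$, we get
$$\theta_m\ge e^{-2\lambda_m/3}\ge l_m\qquad(m\ge1).\tag{3.5}$$
Hence $\theta_{m-1}\le\theta_m$.

The formula for $V_n$ is the last case of (3.3). Assume the formula for $V_m$, and let $x$ have length $m-1$. Note that $\Delta$ is always an integer multiple of $\lambda_n$.

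Every completion of $(x,11)$ has $\Delta>0$, and so has $V_n=1$. By monotonicity of the thresholds, $V_m(x,11)=\theta_m$.

Every completion of $(x,00)$ has $\Delta<0$, and so has $V_n=e^\Delta$. By (3.4) and (3.5), none of $\theta_m,\dots,\theta_n$ is exceeded. Therefore $V_m(x,00)=l_m$.

Averaging over the four values of $J^m$ gives
$$\begin{aligned}\mathbb E_{J^m}V_m&=p^2\theta_m+\bar p^2l_m+p\bar p\,\big(2\theta_m-\delta_mA_m(x,0)-\delta_mA_m(x,1)\big)\\&=\theta_{m-1}-\delta_{m-1}\big(A_m(x,0)+A_m(x,1)-s_m\big).\end{aligned}$$
Taking the minimum with $\theta_{m-1}$ and using (2.1) completes the induction. ∎

*Proof of Theorem 1.1.* Choose $\xi=2^{-\nu}$ with $L\xi\le\delta_0/10$. This is possible with $\nu=O(n+\log M)$, so every capacity below has polynomially many digits.

Put $Z_m=Zb^{2(n-m)}$ and $H_n=H_\varphi;\Pi(Z_n)$. Given $H_m$, attach coins to the two ports of $x_m$ to obtain $H_m'$, and set
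$$H_{m-1}=H_m';\Pi(Z_{m-1}\theta_{m-1}).$$
In particular, the output bundles of the two new coins pass through the new pipe. Lemmas 3.5 and 3.9 and (3.2) give, by induction,
$$(1-L\xi)Z_mV_m\le q_-(H_m,\cdot)\le q_+(H_m,\cdot)\le(1+\xi)^LZ_mV_m.$$
The network $H_0$ has no ports, so for $m=0$ these are bounds on its quantum max-flow.

Choose a power $\Theta$ of $d$, with polynomially many digits, such that
$$c=\frac{\Theta}{\mathrm{QMF}(K_*)\,Z_0\,(\theta_0-\delta_0/2)}\ge\Lambda.$$
Let $H=H_0\sqcup K_*\sqcup\Pi(c)$. By Lemma 3.10,
$$\frac{\mathrm{QMF}(H)}{\Theta}=\chi\cdot\frac{\theta_0-\delta_0A_0}{\theta_0-\delta_0/2},\qquad 1-\frac{\delta_0}{10}\le\chi\le(1+\xi)^{L+1}\le e^{\delta_0/5}.$$
If $A_0=0$, this is at least $(1-\delta_0/10)/(1-\delta_0/2)>1$. If $A_0=1$, it is at most $e^{\delta_0/5}(1-\delta_0/2)<1$. In both cases it exceeds $1/2$, so the factor $K_*$ ensures that $\mathrm{QMC}(H)\ge2\,\mathrm{QMF}(H)>\Theta$.

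Finally let $G=H;I_\Theta$. By (3.1), $\mathrm{QMC}(G)=\Theta$, and $\mathrm{QMF}(G)=\Theta$ if and only if $A_0=0$. The $D$-network $G$ is constructed in polynomial time. Since PSPACE is closed under complement, Lemmas 2.1 and 2.2 finish the proof. ∎

**Note 3.11.** The relative gap in this reduction is exponentially small. The theorem concerns the exact rank and makes no claim about approximating it.

## 4. Hardness of quantum max-flow: Version II

In Version II the edge ends at each vertex are ordered. When every capacity is 2, the rule is that vertices of the same degree receive the same tensor.

We use [CFSSM, Example 4.2] as an edge of capacity 3. It is a 4-cycle of trivalent vertices. The first index of each vertex is open, and these open edges are alternately inputs and outputs. Each edge of the cycle joins a second index to a third. It is proved there that the rank is at most 3 for every tensor.

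Rank 3 is attained. Take $T_{ijk}=E_{ij}\delta_{ik}$ with $E=\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. The rows and columns indexed by $00,01,11$ form the matrix
$$\begin{pmatrix}1&4&16\\4&4&4\\16&4&1\end{pmatrix},$$
whose determinant is $-540$.

*Proof of Theorem 1.2.* Let $G$ be the network constructed above for $d=2$ and $d'=3$. Replace each edge of capacity 3 by a copy of the 4-cycle, with its two inputs at one end and its two outputs at the other. Add loops to the original vertices until their degrees are distinct and greater than 3. Call the result $G'$.

The tensors at the original vertices are now independent, and they remain arbitrary after the loops are contracted. Each 4-cycle factors through $\mathbb C^3$, so the rank of $G'$ is at most $\mathrm{QMF}(G)$. With the tensor above, each 4-cycle is a surjection onto $\mathbb C^3$ followed by an injection. One-sided inverses of these maps can be absorbed into the neighboring tensors, and at an open end the maps do not affect the rank. So the Version II max-flow of $G'$ equals $\mathrm{QMF}(G)$.

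Separating the two ends of a 4-cycle costs at least 3, so $\mathrm{QMC}(G')\ge\mathrm{QMC}(G)=\Theta$. The outputs are unchanged and form a cut of value $\Theta$. Thus equality holds for $G'$ exactly when it holds for $G$. ∎

## 5. Hardness of generic quantum satisfiability

The function Gen-QSAT of [CFSSM] is the dimension of the common kernel of generic projectors of prescribed ranks, acting on prescribed sets of qudits. Theorem 1.1 gives one direction of the reduction asked about there.

**Corollary 5.1.** For bounded edge sizes and qudit dimensions, Gen-QSAT is computable in polynomial time with an oracle for the quantum max-flow of $\{2,3\}$-networks.

*Proof.* Gen-QSAT is the generic nullity of an exponentially large matrix. Each entry is zero or one of polynomially many variables. The proof of Lemma 2.1 computes it in polynomial space. By Theorem 1.1, each of its polynomially many bits can be found with one query. ∎

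From now on the qudits are qubits and the projectors have rank one. Each edge then carries a generic multilinear form. The satisfying subspace is dual to the space $\mathcal Q$ of multilinear forms in all the qubits, modulo multiples of the edge forms.

A *slot* of length $k$ is a path of $k$ qubits joined by edges of size two. After local changes of basis, the form on each such edge is $y_0z_1-y_1z_0$ [LMSS, BMR]. The quotient by these forms identifies the variables along the path, leaving binary forms of degree $k$ in one variable $z=(z_0,z_1)$. The forms on the other edges remain generic.

*Proof of Theorem 1.3(a).* We first allow edges of size two, possibly repeated. Satisfiability is NP-hard for formulas with clauses of size two or three in which each variable occurs twice positively and once negatively. To see this, replace the occurrences of each variable by new variables tied by a cycle of implications, and rename literals as needed [Tov].

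For each occurrence of a literal, take a slot of length two. For each clause $\mathcal C$, take an edge containing the first qubits of its slots, with form $\phi_{\mathcal C}$. For each variable, let $z$ be its negative slot and $y,y'$ its positive slots. Add qubits $u,v,w,w'$ and the edges
$$\{u,v\},\quad\{u,v\},\quad\{u,v,z\},\quad\{v,w,y\},\quad\{v,w',y'\},$$
using the second qubit of each slot. Then $\mathcal Q$ is the space of polynomials of degree two in each slot and degree one in each other qubit, modulo the ideal $\mathcal I$ generated by the remaining edge forms.

A generic pencil of $2\times2$ matrices is spanned by two matrices of rank one with independent factors. So we may take the forms on $\{u,v\}$ to be $u_0v_1$ and $u_1v_0$. Modulo these, the next two forms are
$$f=a_0(z)u_0v_0+a_1(z)u_1v_1,\qquad g=v_0\mu_0(w,y)+v_1\mu_1(w,y).$$
Here the $a_i$ are generic linear forms, and the $\mu_i=\sum_jm_{ij}(y)w_j$ are generic bilinear forms. Define the quadratics
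$$q_z=a_0a_1,\qquad q_y=\det(m_{ij}),$$
and define $q_{y'}$ in the same way. Each has two distinct roots in $\mathbb P^1$.

*Suppose the formula is satisfiable.* Fix a satisfying assignment and choose a true literal in each clause $\mathcal C$. Give every other slot of $\mathcal C$ a value that is a root of its quadratic. Give the chosen slot a value solving $\phi_{\mathcal C}=0$. A slot with value $z$ is put in the state $z\otimes z$.

If a variable is true, then $a_i(z)=0$ for some $i$. Put $u$ and $v$ in the state $|i\rangle$, and solve one linear equation for each of $w$ and $w'$.

If a variable is false, then $q_y(y)=0$, so some nonzero $w$ makes $\mu_0=\mu_1=0$. The same holds for $w'$. This leaves three linear conditions on the four-dimensional space of $u,v$, and they have a nonzero solution. The tensor product of all these states satisfies every edge.

*Suppose the formula is unsatisfiable.* Multiplying $g$ by $u_i$ shows that $u_iv_i\mu_i\in\mathcal I$. Multiplying $f$ by $\mu_{1-i}$ then shows that $a_iu_iv_i\mu_{1-i}\in\mathcal I$. So $q_zu_iv_j\mu_k\in\mathcal I$ for all $i,j,k$. By Cramer's rule, $q_yw_k$ lies in the ideal generated by $\mu_0,\mu_1$. Hence
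$$q_zq_y\,u_iv_jw_k\in\mathcal I\quad\text{for all }i,j,k,\tag{5.1}$$
and likewise for $y'$.

Now consider a clause $\mathcal C$. Modulo the quadratics of its slots, forms of degree two in each slot are the functions on the product of their root sets. Multilinear forms already give all such functions, and the generic form $\phi_{\mathcal C}$ vanishes nowhere on this finite set. So every form of degree two in each slot of $\mathcal C$ lies in the ideal generated by $\phi_{\mathcal C}$ and those quadratics.

It follows that $\mathcal Q$ is spanned by products that contain, for every clause, the quadratic of one of its slots. As the formula is unsatisfiable, each such selection includes a positive and a negative occurrence of some variable. By (5.1), $\mathcal Q=0$.

*Passing to a simple 3-uniform hypergraph.* Enlarge each edge of size two by its own new qubit $o$. Take four more new qubits, and add five edges, each consisting of $o$ and a different pair of these four.

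Let $\Sigma\subseteq\mathbb P^1$ be the Zariski closed set of states $\omega$ of $o$ for which some nonzero state $\omega\otimes\psi$ satisfies the five edges. We use two known facts.

- Edges with a system of distinct representatives always have a satisfying product state [LLMSS, Theorem 1]. So $\Sigma$ is nonempty.
- A connected graph with at least three vertices and more edges than vertices is generically unsatisfiable [BMR, Theorem 1]. So, generically, $\Sigma$ misses a fixed point and is finite.

We claim that the whole instance is satisfiable if and only if the remaining edges can be satisfied with $o$ in some pure state from $\Sigma$. One direction is clear. For the other, write a satisfying state as $\Psi\in R\otimes\mathbb C^2\otimes R'$. Here $R$ and $R'$ are its minimal supports on the four new qubits and on the other qubits.

Let $\Psi_\omega\in R\otimes R'$ be the contraction of $\Psi$ with a nonzero functional vanishing on $\omega$. If a nonzero functional on $R$ kills $\Psi_\omega$, then applying it to $\Psi$ gives a nonzero solution of the remaining edges with $o$ in state $\omega$. In the same way, if a nonzero functional on $R'$ kills $\Psi_\omega$, then $\omega\in\Sigma$.

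Since $\Sigma$ is finite, $\dim R'\le\dim R$. If the inequality is strict, any $\omega\in\Sigma$ will do. If the dimensions are equal, take a zero of $\det\Psi_\omega$. This proves the claim.

Apply the claim to each $o$ in turn. There are finitely many choices of states from the sets $\Sigma$, and these sets do not depend on the forms on the other edges. Each choice therefore induces generic forms on the original hypergraph. So generic satisfiability is unchanged. ∎

*Proof of Theorem 1.3(b).* Counting perfect matchings in a 3-regular bipartite graph is #P-hard [DL]. Take a slot of length three for each of the $n$ left vertices. For each right vertex, take an edge containing one qubit from each neighboring slot.

By Bertini's theorem, the $n$ resulting forms cut out a finite complete intersection $X\subset(\mathbb P^1)^n$. By the multihomogeneous Bézout theorem, its length is the number of perfect matchings. This is the count of product states discussed in [LLMSS].

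Twist the Koszul resolution of $\mathcal O_X$ by $\mathcal O(3,\dots,3)$. Each slot occurs in three forms, so every line bundle in the resolution has nonnegative multidegree, and hence no higher cohomology. The resolution therefore stays exact on global sections. Thus $\mathcal Q\cong H^0(\mathcal O_X(3,\dots,3))$, and the generic rank equals the number of perfect matchings. ∎

**An open question.** Generic quantum 3-SAT is now known to be NP-hard and to lie in PSPACE. We have not determined whether it is PSPACE-complete. That would make it polynomially equivalent to quantum max-flow on $\{2,3\}$-networks.

## Appendix A. Proofs

### A.1. Proof of Lemma 3.1

Take a vertex of degree three for each triple of the $k+s$ variables, with one edge for each member of the triple. For each variable, join all its occurrences by a trivalent tree. For the first $k$ variables the tree also includes the corresponding open edge and has the capacity of that edge. The other trees have capacity $d$. The network has size $O((k+s)^3)$.

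Given an $s$-simple tensor, put equality tensors on all the trees. For each gate $x_{k+j}$, choose a triple consisting of this gate and two earlier variables that include its arguments. At that vertex put the tensor equal to $t_j^{x_{k+j}}$ when the gate has the correct value, and 0 otherwise. Different gates use different triples. Put the all-ones tensor at the remaining triples.

For given $x_1,\dots,x_k$, only the correct gate values contribute to the contraction, and they contribute $\prod_jt_j^{x_{k+j}}$. ∎

### A.2. Proof of Lemma 3.2

Number rows and columns from 1, so that $V=(t^{yx})$, and let $k$ be the smaller of the two ranks. Choose $k$ vectors in the column space of $M$ whose last nonzero coordinates are in positions $x_1<\dots<x_k$. Choose $k$ vectors in the row space of $N$ whose last nonzero coordinates are in positions $y_1<\dots<y_k$.

Pairing these vectors through $V$ gives a $k\times k$ matrix whose $(i,j)$ entry is a polynomial in $t$ of degree exactly $y_ix_j$. By the rearrangement inequality, the diagonal term of its determinant has larger degree than every other term. So the determinant is nonzero for all but finitely many $t$. ∎
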